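\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{maintheo}{Theorem~\ref{theo:main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}

\title{Simon's conjecture for links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agol and Liu proved Simon's conjecture that a knot group maps onto only finitely many knot groups.
Boileau, Boyer, Reid and Wang conjectured two extensions, one for links and one for knots in rational homology spheres.
We show that both are false as stated, and prove a corrected form of each.
In particular, the group of a $k$-component link with nonzero Alexander polynomial maps onto only finitely many groups of $k$-component links.
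\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Epimorphisms between knot groups give a way of comparing knots.
Simon conjectured that each knot group maps onto only finitely many knot groups \cite[Problem~1.12(D)]{Kirby}.
Boileau, Boyer, Reid and Wang \cite{BBRW} proved this for $2$-bridge knots, and Agol and Liu \cite{AL} proved it for all knots.

For links some hypothesis is needed.
A $k$-component link is a \textit{homology boundary link} if its group maps onto the free group of rank $k$.
For $k\geq2$, the group of such a link maps onto infinitely many groups of $k$-component links.
The following two conjectures were proposed in \cite[Section~5]{BBRW}.
\begin{itemize}
\item[(A)] If the group of a $k$-component link $L$ maps onto infinitely many groups of $k$-component links, then $L$ is a homology boundary link.
\item[(B)] The group of a knot exterior with first Betti number one, in any closed orientable $3$-manifold, maps onto only finitely many groups of such exteriors.
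\end{itemize}
Leininger \cite{Leininger} proved finiteness for fibered hyperbolic links when the targets are hyperbolic too.
Finiteness theorems for maps of nonzero degree were obtained in \cite{BRW,Liu}, but an epimorphism need not come from such a map.
As far as we know, (A) and (B) have remained open.

In this paper, we disprove both conjectures and prove the finiteness theorem that replaces them.
For $k\geq1$, a \textit{$k$-link exterior} is a compact connected orientable $3$-manifold whose boundary consists of $k$ tori and whose first Betti number is $k$.
These are the exteriors of $k$-component links in rational homology spheres.
We call such a manifold \textit{admissible} if it is irreducible and none of its JSJ pieces has a Seifert fibration over a non-orientable surface.
The last condition holds whenever the manifold contains no Klein bottle.

\begin{maintheo}
Let $G$ be a finitely generated group with $b_1(G)=k\geq1$ and nonzero Alexander polynomial.
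Then there are only finitely many admissible $k$-link exteriors $N$, up to homeomorphism, such that $G$ maps onto $\pi_1(N)$.
\end{maintheo}

Thus (A) becomes true if its conclusion is weakened to the vanishing of the Alexander polynomial of $L$.
For $k=1$ the hypothesis on the polynomial is automatic, so (B) holds for all admissible targets.
Some correction is necessary in each case.
The pretzel link $P(3,3,-3,-3)$ is a counterexample to (A) (Theorem~\ref{theo:counterA}), and targets containing a Klein bottle give a counterexample to (B) (Theorem~\ref{theo:counterB}).

\subsection{Strategy of the proof}
Our plan resembles the computation by Tanaka and Taniguchi \cite{TT} of the second quandle homology group of the knot $n$-quandle, which builds on work of Eisermann \cite{Eisermann}.
They trade a second homology group for a covering with cyclic group and prove a lifting property for it.
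The generator is then a curve on a torus, the longitude, and geometrization decides what happens to this curve.
We work not with quandles but with the targets $N$; the theorems of \cite{TT} themselves are not needed.

An infinite family of targets has to degenerate in some region $W$, such as a deep tube or a neighborhood of a badly glued JSJ torus.
We trade a class in $H^2(W,\partial W;\Z)$ for an infinite cyclic covering of the complement of $W$, and show that a presentation complex of $G$ lifts to this covering (Theorem~\ref{theo:lift}).
The class is then read off from curves on $\partial W$.
On the other hand, geometrization shows that such a covering is trivial along the boundary of a hyperbolic piece and along the fiber of a Seifert piece (Theorem~\ref{theo:obstruction}).
Comparing the two statements bounds the geometry of $N$.

\subsection{Remarks}
Several of our tools are adapted from earlier work.
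Bounding volume by the area of a presentation complex is due to Cooper \cite{Cooper}.
Relative cycles with bounded coefficients in a deep tube were used by Agol and Liu \cite{AL}, following White \cite{White}.
The use of compact cores and of acylindrical accessibility in this problem is also taken from \cite{AL}.
Liu \cite{Liu} applied area estimates to neighborhoods of JSJ tori and of Seifert pieces in order to bound gluings under maps of nonzero degree.
What we add is Theorem~\ref{theo:obstruction} together with the integral form of Theorem~\ref{theo:lift}.
They take the place of the nonzero degree in \cite{Liu}, and of the satellite structure of knots in $S^3$ in \cite{AL}.

We do not determine which links with vanishing Alexander polynomial have the finiteness property, and we do not treat reducible targets in (B).

\subsection{Organization}
Section~\ref{sect:prelim} fixes notation and lists the results we quote.
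Section~\ref{sect:covering} gives the obstruction to lifting, and Section~\ref{sect:corner} constructs the lifts.
The main theorem is proved in Section~\ref{sect:finite}.
Section~\ref{sect:related} contains the two counterexamples and an application to link quandles.

\section{Groups and link exteriors}\label{sect:prelim}

Let $G$ be a finitely generated group with $b_1(G)=k\geq1$.
Let $H$ be the quotient of $H_1(G;\Z)$ by its torsion, and $\F$ the field of fractions of $\Z[H]$.
The Alexander polynomial of $G$ is nonzero if and only if $H_1(G;\F)=0$, and we use the condition only in this form.
For a link group it means that the multivariable Alexander polynomial of the link is nonzero.
It always holds for $k=1$, since $t-1$ then acts surjectively on the finitely generated module $H_1(G;\Q[t^{\pm1}])$.

We assume $H_1(G;\F)=0$ until the end of Section~\ref{sect:finite}.
Since $\Z$ and $\Z[H]$ are Noetherian, finitely many relators of $G$ already give the same abelianization and the same Alexander module.
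We may therefore assume that $G=\pi_1(X)$ for a finite connected simplicial $2$-complex $X$.
Let $\ell$ be the number of its triangles, and $D_0$ the order of the torsion subgroup of $H_1(X;\Z)$.
A quantity is \textit{bounded} if it has a bound depending only on $X$.

Let $N$ be an admissible $k$-link exterior other than the solid torus and $T^2\times[0,1]$.
Let $f\colon X\to N$ induce an epimorphism $\phi\colon G\to\pi_1(N)$.
We record three facts.
\begin{itemize}
\item[(N1)] By duality, $H_2(N;\Q)$ is spanned by the boundary tori. Hence every closed surface in the interior of $N$ separates, and the JSJ graph is a tree. By geometrization (see \cite{AFW}), each piece is hyperbolic or is Seifert fibered over a planar orbifold of negative Euler characteristic. The fibers of adjacent Seifert pieces have different slopes, and $\pi_1(N)$ is not abelian.
\item[(N2)] The map $f_*$ on $H_1(\,\cdot\,;\Z)$ is onto with finite kernel. Hence $f^*$ is an isomorphism on $H^1(\,\cdot\,;\Z)$, and $D_0$ annihilates the torsion of $H^2(N;\Z)$.
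\item[(N3)] Suppose that $\phi$ factors through a quotient $\Lambda$ of $G$ which has a finite classifying complex and cohomological dimension at most two. Then $H_0(\Lambda;\F)=H_1(\Lambda;\F)=0$, and so $\chi(\Lambda)=\dim H_2(\Lambda;\F)\geq0$.
\end{itemize}

We quote the following results.
\begin{itemize}
\item[(R1)] Let $M$ be a compact orientable irreducible $3$-manifold with non-empty toral boundary, and $V$ a nontrivial finitely generated subgroup of $\pi_1(M)$. By the core theorem \cite{Scott}, $V$ is the group of a compact orientable irreducible $3$-manifold whose boundary is non-empty and contains no sphere. So $V$ has a finite classifying $2$-complex and $\chi(V)\leq0$. If $\chi(V)=0$, the core has toral boundary; when $M$ is hyperbolic, $V$ is then abelian or of finite index.
\item[(R2)] By the Margulis lemma, a sufficiently short primitive closed geodesic in a complete orientable hyperbolic $3$-manifold has a tubular neighborhood of any prescribed radius. Likewise, a cone point of sufficiently large order in a complete orientable hyperbolic $2$-orbifold has a disk neighborhood of any prescribed radius whose lifts to $\HH^2$ are disjoint.
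\item[(R3)] (J{\o}rgensen--Thurston; see \cite[Chapter~E]{BP}.) Only finitely many complete orientable hyperbolic $3$-manifolds have volume at most $v$ and no closed geodesic shorter than $\varepsilon$, for given $v,\varepsilon>0$.
\item[(R4)] (Weidmann \cite{Weidmann}.) Let a non-cyclic freely indecomposable group of rank $r$ act minimally on a tree, so that no nontrivial element fixes a segment of length greater than $a$. Then the quotient graph has at most $1+2a(r-1)$ vertices.
\end{itemize}

\section{Cyclic coverings over a torus}\label{sect:covering}

Subsection~\ref{subsect:class} attaches a cyclic covering to a second cohomology class.
After a count of Euler characteristics in Subsection~\ref{subsect:euler}, we show in Subsection~\ref{subsect:obstruction} that $f$ can lift to very few such coverings.

\subsection{Coverings from second cohomology classes}\label{subsect:class}
For a submanifold $Y$ of $N$ we put $X_Y=f^{-1}(Y)$.
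We say that $f$ \textit{lifts along} $\xi\in H^1(Y;\Z)$ if $\xi$ vanishes on the image of every loop in $X_Y$.

\begin{lemm}\label{lemm:class}
Let $W$ be a compact $3$-dimensional submanifold of the interior of $N$, and $Y$ the closure of its complement.
Let $\omega\in H^2(W,\partial W;\Z)=H^2(N,Y;\Z)$ satisfy $m f^*\omega=0$ in $H^2(X,X_Y;\Z)$ for an integer $m$.
Then $f$ lifts along a class $\xi\in H^1(Y;\Z)$ such that
\[
\xi(\partial\zeta)=mD_0\,\omega(\zeta)\qquad\text{for all }\zeta\in H_2(W,\partial W;\Z).
\]
\end{lemm}
\begin{proof}
The image of $\omega$ in $H^2(N;\Z)$ vanishes on the boundary tori, so it is torsion by (N1).
By (N2), we have $D_0\omega=\delta\xi_0$ for some $\xi_0\in H^1(Y;\Z)$.
Since $\delta f^*(m\xi_0)=0$, the class $f^*(m\xi_0)$ extends over $X$.
By (N2) again, the extension is $f^*\alpha$ for some $\alpha\in H^1(N;\Z)$.
Take $\xi=m\xi_0-\alpha|_Y$.
\end{proof}

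\subsection{Euler characteristics}\label{subsect:euler}

\begin{lemm}\label{lemm:euler}
Let a finitely generated non-cyclic group $\Lambda$ act minimally and without inversions on a tree.
Suppose that each edge stabilizer embeds in $\Z^2$, and each vertex stabilizer embeds in the group of a manifold as in {\rm(R1)}.
Then $\Lambda$ has a finite classifying complex.
If $\chi(\Lambda)\geq0$, then every edge stabilizer is nontrivial and every vertex stabilizer has Euler characteristic zero.
\end{lemm}
\begin{proof}
The quotient graph of groups is finite.
Its vertex groups are finitely generated, because $\Lambda$ and the edge groups are.
So the first claim follows from (R1).
Let $v$ and $e$ be the numbers of trivial vertex groups and trivial edge groups.
Then
\[
\chi(\Lambda)=v-e+\sum_{V\neq1}\chi(V),
\]
where $V$ runs over the vertex groups.
By minimality, a trivial vertex has valence at least two in the quotient graph, and all its edges are trivial.
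Hence $v\leq e$.

If $\chi(\Lambda)\geq0$, it follows that $v=e$ and that $\chi(V)=0$ for all $V\neq1$.
The equality $v=e$ forces both ends of each trivial edge to be trivial vertices of valence two.
If $e>0$, the graph is therefore a circle of trivial groups, and $\Lambda$ is cyclic.
So $v=e=0$.
\end{proof}

\subsection{An obstruction to lifting}\label{subsect:obstruction}
Let a torus $T$ divide $N$ into irreducible submanifolds $Y_0$ and $Y_1$.
Let $J_0\subset Y_0$ be a compact submanifold with $T\subset\partial J_0$, and assume the following.
\begin{itemize}
\item $J_0$ is hyperbolic, or is Seifert fibered over an orientable orbifold of negative Euler characteristic.
\item $\partial J_0$ consists of tori that are incompressible in $Y_0$.
\item The fundamental group of no component of $N\setminus J_0$ maps onto $\pi_1(N)$.
\end{itemize}

\begin{theo}\label{theo:obstruction}
Suppose that $f$ lifts along $\xi\in H^1(Y_0;\Z)$ and that $\xi|_T\neq0$.
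Suppose also that the slope $\gamma$ on $T$ with $\xi(\gamma)=0$ has infinite order in $\pi_1(Y_1)$.
Then $J_0$ is Seifert fibered and $\xi$ vanishes on its regular fiber.
\end{theo}
\begin{proof}
Assume that $J_0$ is hyperbolic, or that it has a regular fiber $h$ with $\xi(h)\neq0$.
We may take $\xi$ primitive.
Let $p\colon\widetilde Y_0\to Y_0$ be the associated infinite cyclic covering.
Then $p^{-1}(T)$ is a finite union of open annuli whose cores project to $\gamma$.
Form a space $Z$ by attaching $\widetilde Y_0$ to one copy of $Y_1$ through the map $p\colon p^{-1}(T)\to T$.

After pushing $T$ slightly into $Y_0$, we can lift $f|_{X_{Y_0}}$ to $\widetilde Y_0$.
Together with $f|_{X_{Y_1}}$, this gives a map $X\to Z$ whose composite with the natural map $Z\to N$ is $f$.
Let $\Lambda$ be the image of $G$ in $\pi_1(Z)$.
It maps onto $\pi_1(N)$, so it is not abelian.

The annuli are $\pi_1$-injective on both sides.
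Thus $\pi_1(Z)$ splits with infinite cyclic edge groups and with vertex groups of cohomological dimension at most two.
Hence $\pi_1(Z)$ and $\Lambda$ have cohomological dimension at most two.

Now cut $Z$ along the annuli and along the preimages of the other tori in the frontier of $J_0$.
Call a vertex of the resulting Bass--Serre tree \textit{black} if it lies over $J_0$, and \textit{white} otherwise.
Every edge joins a black vertex to a white one.
The stabilizer of a black vertex is identified with the kernel of $\xi$ on $\pi_1(J_0)$, and the edges at that vertex correspond to distinct boundary planes of the universal cover of $J_0$.
Let $\mathcal S$ be a minimal $\Lambda$-invariant subtree.
By (N3) and Lemma~\ref{lemm:euler}, the edges of $\mathcal S$ have nontrivial stabilizers in $\Lambda$, and its vertices have stabilizers of Euler characteristic zero.

Let $V\subset\Lambda$ be the stabilizer of a black vertex of $\mathcal S$.
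If $J_0$ is hyperbolic, then $V$ has infinite index in $\pi_1(J_0)$, and so it is abelian by (R1).
If $J_0$ is Seifert fibered, then $V\cap\langle h\rangle=1$.
So $V$ is a torsion-free subgroup of the group of the base, which is a free product of cyclic groups.
Hence $V$ is free, and it is cyclic because $\chi(V)=0$.

In both cases $V$ is abelian and acts faithfully on $\HH^3$ or $\HH^2$.
Two edges of $\mathcal S$ at this vertex would give two parabolic elements of $V$ with distinct fixed points, and these do not commute.
So black vertices of $\mathcal S$ have valence at most one.
By minimality, $\mathcal S$ is a single vertex.
It is not black, since $\Lambda$ is not abelian.
It is not white, since the group of no component of $N\setminus J_0$ maps onto $\pi_1(N)$.
This is a contradiction.
\end{proof}

\begin{cor}\label{cor:obstruction}
Suppose that $f$ lifts along $\xi\in H^1(Y;\Z)$.
\begin{itemize}
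\item[$(1)$] Let $Y$ be one side of a torus $T$ parallel to a JSJ torus, and $J$ the piece adjacent to $T$ on that side. If $J$ is hyperbolic, then $\xi|_T=0$. If $J$ is Seifert fibered, then $\xi$ vanishes on its regular fiber.
\item[$(2)$] Let $Y$ be the exterior of a singular fiber of a Seifert piece, with meridian $\mu$. If $\xi(\mu)\neq0$, then $\xi$ vanishes on the regular fiber.
\item[$(3)$] Let $Y$ be the exterior of a knot $c$ that lies in a hyperbolic piece $J$ and is not homotopic in $J$ into $\partial J$. Then $\xi$ vanishes on the meridian $\mu$ of $c$.
\end{itemize}
\end{cor}
\begin{proof}
For a piece $J$, each component of $N\setminus J$ carries a proper subgroup of $\pi_1(N)$.
So (1) and (2) follow directly from Theorem~\ref{theo:obstruction}.

For (3), consider the JSJ decomposition of the irreducible manifold $J\cap Y$.
Each of its tori compresses in $J$.
Indeed, otherwise the torus would be parallel to $\partial J$ through a region containing $c$.
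Hence each of these tori bounds in $J$ a solid torus or a region contained in a ball.
It follows that one piece $J_0$ of $J\cap Y$ contains all of $\partial J$.
The complement of $J_0$ in $J$ consists of a solid torus $Y_1$ containing $c$, and possibly some regions contained in balls.

In particular $\pi_1(J_0)\to\pi_1(J)$ is onto.
If $J_0$ were Seifert fibered, a fiber in $\partial J$ would generate a nontrivial normal cyclic subgroup of $\pi_1(J)$.
So $J_0$ is hyperbolic, and Theorem~\ref{theo:obstruction} shows that $\xi$ vanishes on the meridian of $Y_1$.
This meridian is homologous in $Y$ to $w\mu$, where $w$ is the winding number of $c$ in $Y_1$.
We have $w\neq0$, because $c$ is not null-homotopic.
\end{proof}

\section{Lifts over corners}\label{sect:corner}

We straighten $f$ in Subsection~\ref{subsect:straight} and introduce the regions $W$ in Subsection~\ref{subsect:corner}.
The lifting theorem is proved in Subsection~\ref{subsect:lift}.

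\subsection{Straight maps}\label{subsect:straight}
For a piece $J$, let $O_J$ be the interior of $J$ if $J$ is hyperbolic, and the interior of the base orbifold otherwise.
Let $q\colon\operatorname{int}J\to O_J$ be the natural map.
We give $O_J$ a complete hyperbolic metric of finite volume, and choose disjoint cusp neighborhoods $\Sigma\times[0,\infty)$ with metric $e^{-2t}g_\Sigma+dt^2$.
Here $\Sigma$ is a flat torus or a circle.
These choices are made once for each homeomorphism type of piece.
We regard $\partial J$ as lying at $t=\infty$, and $N$ as the union of its pieces and of collars $T\times[0,1]$ of the JSJ tori.

For a boundary torus $T$ of $J$ and $\gamma\in H_1(T;\Z)$, let $\|\gamma\|_J$ be the length of the class $q_*\gamma$ in $\Sigma$.
For a JSJ torus $T$ between $J$ and $J'$, put
\[
\|\gamma\|_T=\|\gamma\|_J+\|\gamma\|_{J'}.
\]
This is a norm by (N1).

The universal cover of $N$ is a tree of \textit{blocks}, which cover pieces, joined by \textit{walls}, which cover collars.
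The interior of a block projects to $\HH^3$ or $\HH^2$, and the walls adjacent to it determine distinct parabolic points.
We construct a $\phi$-equivariant map $\tilde f$ from the universal cover of $X$, one orbit of simplices at a time.

Send the vertices to generic interior points of blocks.
The \textit{gate} of a vertex $x$ in a block $b$ is the projection of $\tilde f(x)$ if this point lies in $b$.
Otherwise it is the parabolic point of the wall through which one leaves $b$ toward $\tilde f(x)$.
An edge is sent to a path which follows the geodesic of the tree and crosses each wall monotonically.
In each block, the path projects homeomorphically onto the geodesic between the two gates.

The three vertices of a triangle span a possibly degenerate tripod in the tree, with center a block $b$.
Cut the triangle along disjoint arcs into a central polygon and a row of strips for each leg, one strip for each wall or block on that leg.
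Map the central polygon into $b$ so that it projects homeomorphically onto the geodesic triangle spanned by the three gates, completed at $t=\infty$.
In any other block of the tripod, the two sides of the triangle passing through it project to the same geodesic.
Foliate the corresponding strip by arcs joining these sides, and map it so that each leaf projects to one point of the geodesic.
Finally, fill in the strips of the walls in the same way, using the projection to $[0,1]$.
All this is possible because the projections are trivial bundles with contractible fibers.

From now on, $f$ is the map so obtained.
The \textit{area} of a subset of $X$ is the hyperbolic area of the part that lies in the central polygons.
The area of $X$ is at most $\pi\ell$.

\subsection{Corners}\label{subsect:corner}
A \textit{corner} is a submanifold $W$ of one of the following types.
\begin{itemize}
\item[(a)] A \textit{tube of radius $R$}: the preimage under $q$ of a neighborhood of radius $R$, as in (R2), of a closed geodesic in a hyperbolic piece or of a cone point.
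\item[(b)] The collar of a JSJ torus together with the parts $t\geq t_0$ of the two adjacent cusps, where $0<t_0<1$.
\item[(c)] A Seifert piece disjoint from $\partial N$, together with the corners of type (b) of its boundary tori.
\end{itemize}
We take $R$ and $t_0$ generic, so that the vertices, geodesics and geodesic triangles above are transverse to $\partial W$.
Let $Y$ be the closure of $N\setminus W$.

Let $\widetilde W$ be a component of the preimage of $W$ in the universal cover.
In each block that it meets, it is the preimage of a convex set: a tube, a disk, a horoball or the whole space.
It meets two blocks only if it contains the walls between them.
Hence the preimage of $\widetilde W$ in a triangle is empty or is a disk, and it meets each side in an arc or not at all.

These disks and arcs are the $2$-cells and $1$-cells of a finite relative cell structure on $(X,X_Y)$.
Two disjoint disks in a triangle cannot both meet all three sides.
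So the matrix $A$ of the boundary map from $2$-cells to $1$-cells has the following property.
\begin{itemize}
\item[$(*)$] Its entries are $0$ or $\pm1$. Each column has at most three nonzero entries, and at most $\ell$ columns have exactly three.
\end{itemize}
Put $D_1=(2^{\ell+1})!$ and $C_1=3\cdot2^{\ell+1}D_1$.

\begin{lemm}\label{lemm:matrix}
If $A$ satisfies $(*)$, then $D_1$ annihilates the torsion of its cokernel over $\Z$.
Moreover, its kernel over $\Q$ is spanned by integer vectors whose entries have absolute value at most $C_1$.
\end{lemm}
\begin{proof}
Let $B$ be an invertible square submatrix of maximal size.
Consider the bipartite graph whose vertices are the rows and columns of $B$ and whose edges are its nonzero entries.
Since $B$ is invertible, each component has equally many rows and columns, say $r$.
It has at most $2r+\ell$ edges, so its first Betti number is at most $\ell+1$.
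Two perfect matchings of a graph differ by a mod~$2$ cycle.
Hence each subgraph of a component has at most $2^{\ell+1}$ perfect matchings, and every minor of the corresponding block of $B$ has absolute value at most $2^{\ell+1}$.
Therefore $D_1B^{-1}$ is an integer matrix with entries of absolute value at most $2^{\ell+1}D_1$.

The columns of $A$ passing through $B$ form a basis of the column space over $\Q$.
The coordinates of a vector in this space are found by applying $B^{-1}$ to its entries in the rows of $B$.
For an arbitrary integer vector in the column space, this gives the first claim.
For the remaining columns of $A$, it gives the second.
\end{proof}

\subsection{The lifting theorem}\label{subsect:lift}
Put $C=\pi\ell C_1$ and $D=D_0D_1$.
The area of a cellular $2$-chain $\sum z_PP$ is $\sum|z_P|\operatorname{area}(P)$.
We call a class in $H_2(W,\partial W;\Z)=H_2(N,Y;\Z)$ \textit{small} if it is the image of an integral cellular cycle of $(X,X_Y)$ of area at most $C$.

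\begin{lemm}\label{lemm:area}
Let $\zeta$ be a small class.
\begin{itemize}
\item[$(1)$] If $W$ is a tube of radius $R$ with $2\pi(\cosh R-1)>C$, then $\zeta=0$.
\item[$(2)$] If $W$ is of type {\rm(b)} or {\rm(c)}, let $\gamma$ be the part of $\partial\zeta$ on a component of $\partial W$ parallel to the JSJ torus $T$. Then $\|\gamma\|_T\leq3C$.
\end{itemize}
\end{lemm}
\begin{proof}
Let $z$ be a cycle of area at most $C$ that represents $\zeta$.
We slice $z$ by level tori parallel to a component of $\partial W$.
Almost every slice is a $1$-cycle homologous, in the product region, to the corresponding part of $\partial\zeta$.
Only the central polygons contribute to the length of its projection under $q$.

In (1), $\partial\zeta$ is $j$ times the meridian for some integer $j$.
The slice at radius $r$ has projected length at least $2\pi|j|\sinh r$.
The coarea formula gives $2\pi|j|(\cosh R-1)\leq C$, so $j=0$.
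In (2), the slice at height $t>1$ in the cusp of a piece $J$ adjacent to $T$ has projected length at least $e^{-t}\|\gamma\|_J$.
Integrating over both cusps gives $e^{-1}\|\gamma\|_T\leq C$.
\end{proof}

\begin{theo}\label{theo:lift}
Let $W$ be a corner, and let $\omega\in H^2(W,\partial W;\Z)$ vanish on all small classes.
Then $f$ lifts along a class $\xi\in H^1(Y;\Z)$ such that $\xi(\partial\zeta)=D\,\omega(\zeta)$ for all $\zeta\in H_2(W,\partial W;\Z)$.
\end{theo}
\begin{proof}
By Lemma~\ref{lemm:matrix}, $H_2(X,X_Y;\Q)=\ker A$ is spanned by integral cycles of area at most $C$.
So $f^*\omega$ is a torsion element of $H^2(X,X_Y;\Z)$.
This group is the cokernel of the transpose of $A$, and it has the same torsion as the cokernel of $A$.
Hence $D_1f^*\omega=0$, and Lemma~\ref{lemm:class} applies.
\end{proof}

\section{Finiteness of the targets}\label{sect:finite}

We bound the hyperbolic pieces in Subsection~\ref{subsect:hyp}, the Seifert pieces in Subsection~\ref{subsect:seifert}, and the gluings in Subsection~\ref{subsect:glue}.

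First, the number of pieces is bounded.
Indeed, a nontrivial element fixing two edges at a vertex of the JSJ tree is a power of the fiber of a Seifert piece.
Adjacent fibers differ, so no nontrivial element fixes a segment of length three.
Hence (R4) applies with $a=2$, and the rank of $\pi_1(N)$ is at most that of $G$.

\subsection{The case of hyperbolic pieces}\label{subsect:hyp}

\begin{prop}\label{prop:hyp}
The hyperbolic pieces of $N$ belong to a finite list depending only on $X$.
\end{prop}
\begin{proof}
Let $J$ be a hyperbolic piece.
Suppose that it contains a tube with $2\pi(\cosh R-1)>C$.
By Lemma~\ref{lemm:area} and Theorem~\ref{theo:lift}, $f$ lifts along a class taking the value $D$ on the meridian of the tube.
This contradicts Corollary~\ref{cor:obstruction}(3).
By (R2), the lengths of the closed geodesics of $J$ therefore have a positive lower bound depending only on $X$.

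By (R3), it remains to bound the volume.
Let $O^t$ be $O_J$ with its cusps cut off at height $t$.
The set $f(X)\cap O_J$ is a finite union of geodesic arcs and triangles, of total area at most $\pi\ell$.
Let $U$ be a component of $O^t\setminus f(X)$.
If some loop in $U$ is loxodromic, perturb it to a knot and let $W$ be a tubular neighborhood of it in $U$.
Then $X_Y=X$, so Lemma~\ref{lemm:class} gives a class along which $f$ lifts and which takes the value $D_0$ on the meridian.
This again contradicts Corollary~\ref{cor:obstruction}(3).

Hence the image of $\pi_1(U)$ in $\pi_1(J)$ is trivial or parabolic, and it preserves a Busemann function.
The gradient of this function gives a unit vector field on $U$ with divergence $2$.
By the divergence theorem, $2\operatorname{vol}(U)\leq\operatorname{area}(\partial U)$, where the two sides of a triangle are counted separately.
Summing over $U$, we obtain
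\[
2\operatorname{vol}(O^t)\leq2\pi\ell+\operatorname{area}(\partial O^t).
\]
Letting $t\to\infty$ gives $\operatorname{vol}(O_J)\leq\pi\ell$.
\end{proof}

\subsection{The case of Seifert pieces}\label{subsect:seifert}

\begin{prop}\label{prop:seifert}
The Seifert pieces of $N$ belong to a finite list depending only on $X$.
\end{prop}
\begin{proof}
Let $J$ be a Seifert piece with regular fiber $h$, and consider a singular fiber of order $p$.
If $p$ is large enough, (R2) gives a tube around it with $2\pi(\cosh R-1)>C$.
By Lemma~\ref{lemm:area} and Theorem~\ref{theo:lift}, $f$ lifts along an integral class $\xi$ with $\xi(\mu)=D$, where $\mu$ is the meridian.
By Corollary~\ref{cor:obstruction}(2), we have $\xi(h)=0$.
On the boundary of the tube, $h=a\mu+p\lambda$ for a longitude $\lambda$ and an integer $a$ prime to $p$.
Then $aD+p\,\xi(\lambda)=0$, so $p$ divides $D$.
Thus the orders of the singular fibers are bounded.

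Suppose that $r$ of these orders are divisible by a prime $p'$.
Killing $h$, the boundary of $J$ and all other pieces, we see that $\pi_1(N)$ maps onto $(\Z/p'\Z)^{r-1}$.
So $r$ is bounded, and hence so is the number of singular fibers.
The base is planar, and the number of its boundary circles is at most $k$ plus the number of pieces.
Only finitely many Seifert manifolds with non-empty boundary satisfy these bounds.
\end{proof}

\subsection{Gluings}\label{subsect:glue}
By Propositions~\ref{prop:hyp} and~\ref{prop:seifert}, only finitely many cusps $\Sigma$ occur.
So there is a constant $c>0$, depending only on $X$, such that every nonzero value of $\|\cdot\|_J$ on an integral class is at least $c$.
For a Seifert piece with fiber $h$, the seminorm $\|\gamma\|_J$ is a bounded multiple of the intersection number $|\gamma\cdot h|$.

\begin{prop}\label{prop:edge}
For each JSJ torus $T$, the group $H_1(T;\Z)$ has a basis of bounded norm.
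\end{prop}
\begin{proof}
It suffices to find two independent classes of bounded norm.
Indeed, let $u$ be a primitive class of which the first is a multiple.
We can choose a basis $(u,v)$ so that the second is $au+bv$ with $0\leq a<b$, and then $v$ has bounded norm too.

We may therefore assume that all classes of norm at most $3C$ lie in $\Z u$ for a primitive class $u$.
Let $J_1$ and $J_2$ be the pieces adjacent to $T$, with fibers $h_1$ and $h_2$ when they are Seifert fibered.
Let $W$ be the corner of type (b) of $T$, and identify $H_2(W,\partial W;\Z)$ with $H_1(T;\Z)$.
By Lemma~\ref{lemm:area}, the class $\gamma\mapsto u\cdot\gamma$ vanishes on all small classes.
Let $\xi$ be given by Theorem~\ref{theo:lift}.
By Corollary~\ref{cor:obstruction}(1), its restriction to the component of $\partial W$ in $J_i$ is zero if $J_i$ is hyperbolic.
Otherwise it is an integer multiple of $\gamma\mapsto h_i\cdot\gamma$.
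Hence
\begin{equation}\label{eq:edge}
Du=a_1h_1+a_2h_2\qquad(a_1,a_2\in\Z),
\end{equation}
where the term of a hyperbolic piece is omitted.
We may assume that $J_1$ is Seifert fibered and $a_1\neq0$.

We claim that $\|h_1\|_T=\|h_1\|_{J_2}$ is bounded.
If $\|u\|_T\leq3C$, then \eqref{eq:edge} gives $\|h_1\|_{J_2}\leq D\|u\|_{J_2}\leq3CD$.
Otherwise no nonzero class has norm at most $3C$, and an equation of the form \eqref{eq:edge} holds for every primitive $u$.
Choosing $u$ with $u\cdot h_1=1$, we find that $J_2$ is Seifert fibered and that $h_2\cdot h_1$ divides $D$.
This proves the claim.

If $J_2$ is Seifert fibered, then $h_1$ and $h_2$ are independent and have bounded norm.
If $J_2$ is hyperbolic, then $h_1$ is one of finitely many classes on its cusp.
A fixed basis for that cusp then has bounded intersection with $h_1$, and so has bounded norm.
\end{proof}

Fix such a basis $(u_T,v_T)$ for every JSJ torus $T$.
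The fiber $h$ of an adjacent Seifert piece has bounded intersection with $u_T$ and $v_T$, so it has bounded coordinates in this basis.

Let $J$ be a Seifert piece with oriented fiber $h$, and let $T_1,\dots,T_r$ be the JSJ tori in $\partial J$, oriented as its boundary.
On each $T_j$ choose a class $s_j$ with bounded coordinates and $s_j\cdot h=1$.
Suppose that $J$ is disjoint from $\partial N$.
Then $H_1(J;\Q)$ is generated by $h$ and the $s_j$, subject to one relation $s_1+\dots+s_r+e_Jh=0$.
Up to sign, $e_J$ is the Euler number of $J$ relative to the $s_j$.
Its denominator divides the product of the orders of the singular fibers.

\begin{prop}\label{prop:vertex}
The number $e_J$ is bounded.
\end{prop}
\begin{proof}
Let $W$ be the corner of type (c) of $J$.
The boundaries of the classes $\zeta\in H_2(W,\partial W;\Q)$ are exactly the sums
\begin{equation}\label{eq:vertex}
\partial\zeta=\sum_{j=1}^r(ds_j+b_jh)\qquad\text{with}\quad\sum_{j=1}^rb_j=de_J.
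\end{equation}
The function $\omega(\zeta)=d$ is, up to sign, the intersection number with a regular fiber, so it comes from $H^2(W,\partial W;\Z)$.

Suppose that some small class has $d\neq0$.
By Lemma~\ref{lemm:area}, $\|ds_j+b_jh\|_{T_j}\leq3C$ for all $j$.
This gives $c|d|\leq3C$ and $c|b_j|\leq3C+|d|\,\|s_j\|_{T_j}$.
Hence $|e_J|\leq\sum|b_j|$ is bounded.

Otherwise Theorem~\ref{theo:lift} gives a class $\xi$ with $\xi(\partial\zeta)=Dd$.
Taking $d=0$ in \eqref{eq:vertex}, we see that $\xi$ has the same integer value $a$ on the class $h$ of each component of $\partial W$.
Taking $d=1$, we get
\[
\xi(s_1)+\dots+\xi(s_r)+ae_J=D.
\]
By Corollary~\ref{cor:obstruction}(1), $\xi$ vanishes on the $j$th component of $\partial W$, or it vanishes on the fiber of the neighboring piece.
That fiber is $m_js_j+n_jh$, where $m_j\neq0$ and $n_j$ is bounded.
In both cases $|\xi(s_j)|\leq C'|a|$ for a bounded constant $C'$.
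Since $D\neq0$, it follows that $a\neq0$ and $|e_J|\leq D+rC'$.
\end{proof}

\subsection{Finiteness theorems}\label{subsect:main}

\begin{theo}\label{theo:main}
Let $G$ be a finitely generated group with $b_1(G)=k\geq1$ and nonzero Alexander polynomial.
Then there are only finitely many admissible $k$-link exteriors $N$, up to homeomorphism, such that $G$ maps onto $\pi_1(N)$.
\end{theo}
\begin{proof}
We may discard the solid torus and $T^2\times[0,1]$.
Mark each piece of $N$ with the bases $(u_T,v_T)$ of the JSJ tori in its boundary.
We claim that only finitely many marked pieces occur, up to homeomorphism.

The unmarked pieces are finite in number by Propositions~\ref{prop:hyp} and~\ref{prop:seifert}.
A hyperbolic piece has only finitely many markings of bounded norm.
For a Seifert piece $J$, each $(u_T,v_T)$ differs from the basis $(s_j,h)$ by a bounded matrix, so it is enough to consider the marking by the bases $(s_j,h)$.
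If $J$ meets $\partial N$, any two choices of the $s_j$ are related by Dehn twists along vertical annuli running to $\partial N$.
If it does not, the marked piece is determined by the base, the local invariants of the singular fibers, and $e_J$.
The last takes finitely many values by Proposition~\ref{prop:vertex}.
This proves the claim.

The manifold $N$ is built from a bounded number of marked pieces by gluing basis to basis.
A homeomorphism between tori is determined up to isotopy by its effect on homology.
Hence there are only finitely many possibilities for $N$.
\end{proof}

\begin{cor}\label{cor:main}
The following hold.
\begin{itemize}
\item[$(1)$] If a $k$-component link in $S^3$ has nonzero Alexander polynomial, then its group maps onto the groups of only finitely many exteriors of $k$-component links in $S^3$.
\item[$(2)$] A finitely generated group with first Betti number one maps onto the groups of only finitely many irreducible knot exteriors in $\Z/2\Z$-homology spheres.
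\end{itemize}
\end{cor}
\begin{proof}
A $\Z/2\Z$-homology sphere contains no Klein bottle, so its irreducible link exteriors are admissible.
In (1), each target has $H_1(N;\F)=0$.
A split link does not satisfy this, so each target is irreducible.
\end{proof}

\section{Related results}\label{sect:related}

We now give the counterexamples to (A) and (B), and then apply Corollary~\ref{cor:main} to link quandles.

\subsection{The conjecture for links}
We use the Alexander module to rule out homology boundary links, a method developed by Hillman; see \cite{Hillman}.

\begin{theo}\label{theo:counterA}
The $2$-component pretzel link $L=P(3,3,-3,-3)$ is not a homology boundary link, but its group maps onto infinitely many groups of $2$-component links.
\end{theo}
\begin{proof}
Take the $4$-braid $\sigma_1^3\sigma_3^3$ and join its two middle strands at the top and at the bottom.
This gives a tangle $S$ of two arcs in a ball.
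Let $\Gamma$ be the group of its exterior.
The double of $S$ is $L$, and folding the double gives an epimorphism $G(L)\to\Gamma$ from the group of $L$.

Close $S$ by a trivial tangle whose arcs join the ends of the two arcs of $S$ and make $m$ full twists around each other.
The result is a $2$-component link $L_m$.
The group of a trivial tangle is generated by loops in the boundary sphere, so $\Gamma$ maps onto $G(L_m)$.
The absolute linking number of $L_m$ tends to infinity with $m$.
It is an invariant of the group, since it is the order of the quotient of the second term of the lower central series by the third.
So infinitely many groups $G(L_m)$ occur.

Labeling the top of the braid by $x,y^{-1},y,z^{-1}$, we obtain the Wirtinger presentation
\[
\Gamma=\langle x,y,z\mid (xy^{-1})\,x\,(xy^{-1})^{-1}=(yz^{-1})^2\,z\,(yz^{-1})^{-2}\rangle .
\]
Write the abelianization as $x,z\mapsto s$ and $xy^{-1}\mapsto\rho$, and put $\mathcal R=\Z[s^{\pm1},\rho^{\pm1}]$.
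By Fox calculus, the Alexander module $\mathcal A(\Gamma)$ is the quotient of $\mathcal R^3$ by the vector
\[
\bigl(\,1+\rho-s,\quad(s-1)(\rho+1+\rho^{-1}),\quad\rho^{-2}(\rho-s-s\rho)\,\bigr).
\]
The first entry is irreducible and does not divide the second, so $\mathcal A(\Gamma)$ is torsion-free.
All three entries vanish at $\rho=e^{2\pi i/3}$, $s=1+\rho$.
So $\mathcal A(\Gamma)$ cannot be generated by two elements.

Suppose that $G(L)$ maps onto the free group of rank two.
This epimorphism and $G(L)\to\Gamma$ both induce isomorphisms on first homology.
Hence the Alexander module $\mathcal A(G(L))$ maps onto $\mathcal R^2$ and onto $\mathcal A(\Gamma)$.
Its rank is at most two, because it specializes to $H_1(G(L);\Z)=\Z^2$ at $s=\rho=1$.
So its quotient by torsion is $\mathcal R^2$.
Then $\mathcal A(\Gamma)$ is a quotient of $\mathcal R^2$, which is a contradiction.
\end{proof}

\subsection{The conjecture for knots in rational homology spheres}

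\begin{theo}\label{theo:counterB}
There is a hyperbolic $1$-link exterior whose group maps onto infinitely many groups of irreducible $1$-link exteriors.
\end{theo}
\begin{proof}
Let $Y$ be the exterior of the Whitehead link, with meridian $u$ and longitude $v$ on one boundary torus.
Let $K$ be the orientable twisted $I$-bundle over the Klein bottle.
Then $\pi_1(K)=\langle a,h\mid aha^{-1}=h^{-1}\rangle$, and $\pi_1(\partial K)$ has the basis $h,a^2$.
Glue $K$ to $Y$ by $u=h$ and $v=a^2h^m$.
The result $N_m$ is an irreducible $1$-link exterior.

The center of $\pi_1(K)$ determines the slope $v-mu$ on the cusp of $Y$, and its length tends to infinity with $m$.
So infinitely many of the $N_m$ are pairwise non-homeomorphic.
Only finitely many Haken manifolds with incompressible boundary share a fundamental group \cite{Johannson,Swarup}.
Hence infinitely many groups $\pi_1(N_m)$ occur.

Now put
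\[
G=\langle\pi_1(Y),a,h,\tau\mid [h,\tau]=1,\ aha^{-1}=h^{-1},\ a\tau a^{-1}=\tau^{-1},\ u=h,\ v=a^2\tau\rangle .
\]
Sending $\tau$ to $h^m$ gives an epimorphism $G\to\pi_1(N_m)$ for every $m$.
The elements $h,\tau,u$ and $a$ are torsion in $H_1(G;\Z)$, so $b_1(G)=1$.

It remains to realize $G$ as a quotient of a suitable manifold group.
Let $M$ be a connected sum of $r$ copies of $S^1\times S^2$ with an epimorphism $\pi_1(M)\to G$.
Choose a link of $r-1$ components that represent elements of the kernel and are independent in $H_1(M;\Q)$.
Its meridians are rationally null-homologous in its exterior, and its peripheral subgroups die in $G$.
So integral surgery on it gives a closed manifold $M'$ with $b_1(M')=1$ whose group maps onto $G$.
By Myers \cite{Myers}, every free homotopy class in $M'$ contains a hyperbolic knot.
Choose one that is nonzero in $H_1(M';\Q)$.
Its exterior has first Betti number one, and its group maps onto $\pi_1(M')$.
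\end{proof}

\subsection{Link quandles}
Infinitely many links can share an exterior, so Corollary~\ref{cor:main}(1) does not give finitely many links.
The link quandle $Q(L)$ of \cite{Joyce} remembers the meridians, and for it the stronger conclusion holds.

\begin{theo}
Let $L$ be an oriented $k$-component link with nonzero Alexander polynomial.
Then there are only finitely many oriented $k$-component links $L'$ such that $Q(L')$ is a quotient of $Q(L)$.
\end{theo}
\begin{proof}
A surjection $Q(L)\to Q(L')$ induces an epimorphism $G(L)\to G(L')$.
Both quandles have $k$ orbits, so it sends meridians of distinct components to meridians of distinct components.
Let $L_+$ and $L'_+$ be obtained by tying two copies of a fixed nontrivial knot into every component.
Their groups are obtained by amalgamation along meridians, so the epimorphism extends to $G(L_+)\to G(L'_+)$.
The Alexander polynomial of $L_+$ is nonzero.
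By Corollary~\ref{cor:main}(1), there are only finitely many possibilities for the exterior of $L'_+$.

Each boundary torus of this exterior meets an essential meridional annulus.
So it lies in a Seifert piece whose fiber is the meridian.
Hence the exterior determines $L'_+$ up to orientations and mirror image.
By the uniqueness of prime decompositions of non-split links \cite{Hashizume}, only finitely many $L'$ give the same $L'_+$.
\end{proof}

\end{document}
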